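\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{convention}[lemma]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{On supersymmetries that close off shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many supercharges of the two maximally supersymmetric theories can be made to close off shell with finitely many auxiliary fields, when no Lorentz covariance is imposed. The answer is $9$ for ten-dimensional super Yang--Mills theory and $17$ for linearized eleven-dimensional supergravity. The lower bound comes from a general result: in a free massless theory with $k$ supercharges, $k/2+1$ of them close off shell. To prove it, we lift the on-shell action to a homotopy action on the Batalin--Vilkovisky complex and then make the lift strict. Finally, for supercharges in general position, the two numbers drop to $5$ and $9$.
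\end{abstract}

\tableofcontents

\section*{Introduction}

The supersymmetry transformations of a field theory usually satisfy the supersymmetry algebra only modulo the equations of motion. Sometimes the defect can be removed by adding \emph{auxiliary fields}, which are eliminated again by their own equations. The algebra is then said to \emph{close off shell}. Whether finitely many such fields suffice has been asked since the discovery of the two maximal theories: super Yang--Mills theory in dimension ten \cite{BSS}, with $16$ supercharges, and supergravity in dimension eleven \cite{CJS}, with $32$.

Siegel and Ro\v cek \cite{SR} excluded a covariant solution for maximal super Yang--Mills theory by counting components. Rivelles and Taylor \cite{RT} gave counting arguments for higher dimensions and supergravity. These arguments rely on the covariance of the auxiliary fields. In dimensions ten and eleven, however, the choice of a proper subspace of supercharges already breaks Lorentz symmetry. The problem that remains is the following:
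\begin{center}
\emph{How many supercharges can close off shell with finitely many auxiliary fields?}
\end{center}
For super Yang--Mills theory, Berkovits \cite{Ber} closed nine with seven auxiliary scalars, and nine is the maximum for that field content; see also \cite{Evans,BBBM}. For eleven-dimensional supergravity, the largest number we know of in a local formulation with finitely many fields is four \cite{BBLR}. Light-cone superspace \cite{ABR} displays sixteen but is not local, and pure spinor superfields \cite{Ced,EHSW} have infinitely many components.

Our approach comes from the theory of singular foliations. Louis \cite{Louis} calls \emph{weak} an action whose brackets close only modulo a given module of vector fields. He uses an acyclicity theorem to lift any weak action to a homotopy action on a resolution, and then asks whether the action can be made \emph{strict}. His main example is the extension of an action from a subvariety to the ambient space. The off-shell problem has the same shape: the subvariety is the space of solutions and the ambient space is the space of fields. The new feature is that the ambient space may be enlarged.

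Theorem \ref{thm:existence} shows that, in a free massless theory, the lift can always be made strict on a subspace of dimension $k/2+1$. The reason is a parity. For a suitable integer grading, duality exchanges the weights $i$ and $-1-i$, so it fixes no weight. Theorem \ref{thm:numbers} shows that this is optimal for the maximal theories, whose exact numbers are therefore $9$ and $17$. It also gives the exact numbers, $5$ and $9$, for supercharges in general position. The upper bounds pass to the interacting theories. The construction of seventeen supercharges concerns the linearized theory only.

Several ingredients are borrowed. Homotopy actions of global symmetries on Batalin--Vilkovisky complexes appear in \cite{BHW,EHSW}. The associative form of the lift that we use is Keller's \cite{Keller}. Lemma \ref{lem:lagrangian} is a chain-level construction from algebraic surgery \cite{Ranicki}. Theorem \ref{thm:signature} refines the counting of \cite{SR,RT}, with a signature in place of covariance. Theorem \ref{thm:parity} uses the familiar operation of twisting by a square-zero supercharge \cite{ESW}. To our knowledge, Theorem \ref{thm:existence} in this generality and the optimality statements of Theorem \ref{thm:numbers} are new.

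The paper is arranged in three sections. Section \ref{sec:def} defines weak and strict actions and describes the two maximal theories. Section \ref{sec:main} states the main results and constructs the auxiliary fields. Section \ref{sec:obs} gives two obstructions and completes the proofs. Appendix \ref{app} collects facts on Clifford algebras.

\section{Definitions and examples of weak and strict supersymmetry actions}\label{sec:def}

\begin{convention}
Let $R=\RR[\partial_0,\dots,\partial_{d-1}]$ be the ring of constant coefficient differential operators on Minkowski space. Let $\m=(\partial_0,\dots,\partial_{d-1})$, and let $r\mapsto\bar r$ be the automorphism $\partial_\mu\mapsto-\partial_\mu$. Modules are $\mathbb Z/2$-graded into bosons and fermions, with parity operator $\pi$.

The dual $M^\vee$ consists of the additive maps $f\colon M\to R$ with $f(rm)=\bar rf(m)$. Define $\varpi\colon M\to M^{\vee\vee}$ by $\varpi(m)(f)=\overline{f(\pi m)}$. The transpose of an even map $u\colon M\to M'^{\vee}$ is $u^t=u^\vee\varpi$. An odd operator $Q$ on $M$ acts on $M^\vee$ by $(Qf)(m)=f(Q\pi m)$.
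\end{convention}

The \emph{supercharges} form a real spinor representation $S$ of dimension $k$. It comes with a symmetric Lorentz-equivariant bilinear map $\gamma$ from $S\times S$ to linear forms in the $\partial_\mu$. The quadratic form $\gamma(p)$, obtained by setting $\partial=p$, is positive definite for $p$ future timelike.

For a subspace $T\subset S$, let $U_T$ be the $R$-algebra generated by odd elements $Q_a$, linear in $a\in T$, with relations $Q_aQ_b+Q_bQ_a=2\gamma(a,b)$. If $M$ is a $U_T$-module, then so is $M^\vee$, and $\varpi$ is $U_T$-linear.

\begin{definition}
A \emph{free theory} is a free $R$-module $\Phi$ of finite rank with an even linear map $D\colon\Phi\to\Phi^\vee$ such that $D^t=D$. We put
\[
M=\Phi/\ker D,\qquad N=M^\vee/DM .
\]
An operator on $\Phi$ is \emph{trivial on shell} if it has the form $\lambda+\mu D$, with $D\lambda=0$ and $\mu\colon\Phi^\vee\to\Phi$ linear.
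\end{definition}

Thus $D$ is the matrix of a quadratic action. It is formally self-adjoint on bosons and skew-adjoint on fermions, and $\ker D$ is the module of gauge transformations.

\begin{definition}
A \emph{weak action} of $T$ on $(\Phi,D)$ is a linear map $a\mapsto Q_a$ from $T$ to odd operators on $\Phi$ such that
\begin{itemize}
\item $DQ_a=Q_aD$, that is, the action functional is invariant;
\item the defect $\eta(a,b)=Q_aQ_b+Q_bQ_a-2\gamma(a,b)$ is trivial on shell.
\end{itemize}
The action is \emph{strict} if $D\eta=0$, that is, if the defect is a gauge transformation. Two weak actions are \emph{equivalent} if their difference is trivial on shell.
\end{definition}

If $f\in M^\vee$, then $f\circ(\lambda+\mu D)=f\circ\mu\circ D$ lies in the image of $D$. So a weak action makes $N$ a $U_T$-module, and equivalent actions give the same module. A strict action makes $M$ itself a $U_T$-module.

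\begin{definition}\label{def:close}
Fix a weak action of $S$. A subspace $T\subset S$ \emph{closes off shell} if there exist
\begin{itemize}
\item a free theory $(A,D_A)$ with $D_A$ invertible over $R$, the \emph{auxiliary fields};
\item a strict action of $T$ on $(\Phi\oplus A,D\oplus D_A)$ whose block $\Phi\to\Phi$ is equivalent to the given action of $T$.
\end{itemize}
\end{definition}

\begin{remark}
Suppose that some fields of a quadratic action can be eliminated locally by their own equations. Completing the square puts the action in the form $D\oplus D_A$, so Definition \ref{def:close} covers auxiliary fields in the usual sense. Adding pure gauge fields changes nothing, because they do not alter $M$. We impose no covariance on $A$ and no bound on the number of derivatives. The algebra has no central charges.
\end{remark}

\begin{definition}\label{def:massless}
A \emph{massless theory} is a free theory with a weak action of $S$, in dimension $d\geq3$, with the following properties.
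\begin{enumerate}
\item The bosons are Lorentz tensors, the fermions are spinor-tensors, and $D$ and $Q$ are equivariant.
\item $D$ is homogeneous of order $2$ on bosons and of order $1$ on fermions. The block of $Q_a$ from fermions to bosons has order $0$, and the other block is homogeneous of order $1$.
\item $\ker D\subset\m\Phi$, the module $M$ is locally free away from $\m$, and its projective dimension $g$ satisfies $2g+2\leq d$.
\end{enumerate}
\end{definition}

Such a theory has two gradings. The \emph{dimension} $\Delta$ is $1$ on $\partial_\mu$ and on the bosonic basis of $\Phi$. It is $1/2$ on $S$ and on the fermionic basis.

Next, choose light-cone coordinates. The boost splits $S=S_+\oplus S_-$ into halves, where $\gamma(S_\pm,S_\pm)$ is spanned by $\partial_\pm$. Let $\beta$ be the boost eigenvalue, normalized by $\beta(\partial_\pm)=\mp1$. The \emph{weight} is $w=\Delta+\beta$, so that
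\begin{equation}\label{eq:weights}
w(\partial_+)=w(S_+)=0,\qquad w(\partial_\perp)=w(S_-)=1,\qquad w(\partial_-)=2 .
\end{equation}
Both $\Delta$ and $\beta$ are integers on bosons and half-integers on fermions. Hence \emph{all weights in $\Phi$ are integers}. An element of a dual module has degree $j$ if it raises degrees by $j$. With this rule, $D$ preserves both gradings.

For a free theory whose fermionic block $D_F$ is homogeneous of order $1$, let $\sigma$ be the absolute value of the signature of the real symmetric matrix $D_F(p)$ at $p=(1,0,\dots,0)$.

\begin{example}\label{ex:ym}
The \emph{vector multiplet} \cite{BSS} has $d=10$ and $k=16$. Its fields are a $1$-form with the Maxwell action and a Majorana--Weyl spinor with the Dirac action. Here $M$ is the sum of a free module and of $R^{10}/R\,\partial$, so $g=1$. The matrix $D_F(p)$ is definite, so $\sigma=16$.
\end{example}

\begin{example}\label{ex:sugra}
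\emph{Linearized supergravity} \cite{CJS} has $d=11$ and $k=32$. Its fields are a symmetric tensor $h$, a $3$-form $C$ and a vector-spinor $\psi$. The gauge transformations are $\partial_{(\mu}\xi_{\nu)}$, $\partial\wedge\Lambda$ and $\partial_\mu\epsilon$.

Their symbols have constant rank at nonzero complex momenta. Their cokernels have projective dimensions $1$, $3$ and $1$, the second by the Koszul complex, and are therefore torsion free. At non-null momenta the gauge transformations span the kernel of $D$. So they generate $\ker D$, and Definition \ref{def:massless} holds with $g=3$.

Let $\Gamma_1,\dots,\Gamma_{10}$ be the spatial gamma matrices, chosen real and symmetric. Up to a constant, the Rarita--Schwinger form at $p=(1,0,\dots,0)$ is
\[
\sum_{i\ne j}\psi_i^{T}\Gamma_i\Gamma_j\psi_j=\Big|\sum_j\Gamma_j\psi_j\Big|^2-\sum_j|\psi_j|^2 .
\]
It has $32$ positive and $288$ negative eigenvalues, so $\sigma=256$.
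\end{example}

\section{Lifting a weak action and making it strict}\label{sec:main}

The main results are the following two theorems.

\begin{theorem}\label{thm:existence}
In a massless theory with $k$ supercharges, a subspace $T\subset S$ closes off shell in each of the following cases:
\begin{enumerate}
\item $T=S_+\oplus\RR q_0$ with $0\ne q_0\in S_-$, a subspace of dimension $k/2+1$;
\item $T\otimes\CC$ contains no nonzero $q$ with $\gamma(q,q)=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:numbers}
\leavevmode
\begin{enumerate}
\item The largest dimension of a subspace that closes off shell is $9$ for the vector multiplet and $17$ for linearized supergravity. The same holds for all their dimensional reductions, obtained by setting some spatial $\partial_\mu$ to zero.
\item Put $\nu=5$ for the vector multiplet in dimension ten, and $\nu=9$ for linearized supergravity in dimension eleven. For every $n$, there is a Zariski dense open set of $n$-dimensional subspaces of $S$ whose members close off shell if $n\leq\nu$ and do not if $n>\nu$.
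\end{enumerate}
\end{theorem}

For an interacting theory, we consider local, translation invariant formulations with finitely many auxiliary fields. We assume that they can be expanded in powers of the fields around the flat supersymmetric vacuum. Closure off shell means that the anticommutator of two supercharges is the prescribed translation plus a gauge transformation whose parameter vanishes at the vacuum.

\begin{corollary}\label{cor:interacting}
\leavevmode
\begin{enumerate}
\item Consider maximal super Yang--Mills theory with compact simple gauge group $G$. Among formulations that are covariant under constant gauge transformations, the largest number of supercharges closing off shell is $9$.
\item In eleven-dimensional supergravity, at most $17$ supercharges of the vacuum close off shell.
\end{enumerate}
\end{corollary}

The rest of this section proves Theorem \ref{thm:existence}. We fix a massless theory and a subspace $T$, and write $U=U_T$. Modules and maps are graded by $\Delta$, and also by $w$ in case (1).

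\subsection{Cohomology of endomorphisms of the Batalin--Vilkovisky complex}

For a complex $C$, define the dual complex by $(C^\sharp)^i=(C^{-1-i})^\vee$, with differential $\dd^\sharp=\dd^\vee$ and no further signs. A map $u\colon C\to C^\sharp$ of any degree has a transpose $u^t\colon C\to C^\sharp$ of the same degree, and
\begin{equation}\label{eq:transpose}
(\dd^\sharp u)^t=u^t\dd,\qquad (u\,\dd)^t=\dd^\sharp u^t .
\end{equation}
We write $\simeq$ for homotopy of chain maps. Since $R$ has finite global dimension, an acyclic complex of free $R$-modules is split exact, even if unbounded. So quasi-isomorphisms between complexes of free $R$-modules are homotopy equivalences.

Let $\Lambda_g\to\dots\to\Lambda_1\to\Phi$ be the minimal free resolution of $M$. The \emph{Batalin--Vilkovisky complex} is
\[
X\colon\quad \Lambda_g\to\dots\to\Lambda_1\to\Phi\xrightarrow{\ D\ }\Phi^\vee\to\Lambda_1^\vee\to\dots\to\Lambda_g^\vee ,
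\]
with $\Phi$ in degree $-1$. Its differential has entries in $\m$. Let $b_0\colon X\to X^\sharp$ be $\varpi$ in negative degrees and the identity in the others. It is an isomorphism of complexes, and $b_0^t=b_0$.

Each $Q_a$ preserves $\ker D$, so it extends to the resolution of $M$. We choose the extension linear in $a$ and let it act on the right half of $X$ by duality. This gives chain maps $\hat Q_a$ of $X$ that commute with $b_0$.

The next lemma plays the role of the acyclicity theorem in \cite{Louis}.

\begin{lemma}\label{lem:acyclic}
Let $E=\End_R(X)$. Then $H^i(E)=0$ for $i<0$, and $Q_a\mapsto[\hat Q_a]$ defines a morphism of $R$-algebras $U\to H^0(E)$.
\end{lemma}

\begin{proof}
Let $\mathfrak p\neq\m$ be a prime ideal. As $M$ is locally free away from $\m$, the complex $X_{\mathfrak p}$ is homotopy equivalent to $M_{\mathfrak p}\to(M^\vee)_{\mathfrak p}$. This is a free resolution of $N_{\mathfrak p}$. Hence $H^i(E)_{\mathfrak p}=0$ for $i<0$, and $H^0(E)_{\mathfrak p}=\End(N_{\mathfrak p})$. In particular, $H^i(E)$ has finite length for $i<0$.

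The complex $E$ consists of free modules and starts in degree $-2g-1$. Let $i\leq0$, and suppose that $E$ is exact in degrees $<i$. Then the cokernel of $E^{i-1}\to E^i$ has projective dimension at most $2g+1<d$. By the Auslander--Buchsbaum formula, it has no nonzero submodule of finite length. The same is true of its submodule $H^i(E)$. By induction, $H^i(E)=0$ for $i<0$, and $H^0(E)$ has no nonzero submodule of finite length.

The chain map $\hat Q_a\hat Q_b+\hat Q_b\hat Q_a-2\gamma(a,b)$ acts by zero on $N$. Its class in $H^0(E)$ is therefore supported at $\m$, so it vanishes.
\end{proof}

\subsection{The lift and its self-dual models}

\begin{definition}
A \emph{model} of the weak action of $T$ is a triple $(P,\iota,b)$, where
\begin{itemize}
\item $P$ is a complex of finitely generated free $U$-modules;
\item $\iota\colon X\to P$ is an $R$-linear quasi-isomorphism with $Q_a\iota\simeq\iota\hat Q_a$ for all $a\in T$;
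\item $b\colon P\to P^\sharp$ is a $U$-linear chain map with $b^t=b$ and $\iota^\sharp b\,\iota\simeq b_0$.
\end{itemize}
The model is \emph{strict} if $b$ is an isomorphism.
\end{definition}

In any model, $b$ is a quasi-isomorphism. The terms of $P^\sharp$ are free $U$-modules by Lemma \ref{lem:frobenius}. If $j\colon P'\to P$ is a $U$-linear quasi-isomorphism from another complex of finitely generated free $U$-modules, then $P'$ is a model too. Indeed, take $j^\sharp bj$, and compose $\iota$ with an $R$-linear homotopy inverse of $j$.

\begin{proposition}\label{prop:lift}
There is a model with $P$ bounded above. In case \textup{(1)} of Theorem \ref{thm:existence}, the weights occurring in $P$ can be taken bounded below.
\end{proposition}

\begin{proof}
Tensor products are over $R$, and $\bar U=U/R$ is free of finite rank. We first construct homogeneous $R$-linear maps $m_n\colon U^{\otimes n}\to E^{1-n}$ such that
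\begin{equation}\label{eq:ainfty}
\sum_{j=0}^n(-1)^jm_j(u_1,\dots,u_j)\,m_{n-j}(u_{j+1},\dots,u_n)=\sum_{j=1}^{n-1}(-1)^jm_{n-1}(u_1,\dots,u_ju_{j+1},\dots,u_n).
\end{equation}
Take $m_0=\dd$. Let $m_1$ lift the morphism of Lemma \ref{lem:acyclic}, with $m_1(1)=\mathrm{id}$. For $n\geq2$, Equation \eqref{eq:ainfty} prescribes the coboundary of $m_n$ in $E$. The lower equations imply that the prescribed value is a cocycle of degree $2-n$, and that it vanishes when some $u_j$ is $1$. For $n=2$, it is exact because $U\to H^0(E)$ is multiplicative. For $n\geq3$, it is exact by Lemma \ref{lem:acyclic}. Since $\bar U^{\otimes n}$ is free, we can choose $m_n$ to factor through it.

Thus $X$ is a strictly unital $A_\infty$-module over $U$. Let
\[
P=\bigoplus_{n\geq0}U\otimes\bar U^{\otimes n}\otimes X[n]
\]
be its bar resolution. We use its standard properties \cite{Keller}. The map $\iota(x)=1\otimes x$ is a quasi-isomorphism that commutes with $U$ up to homotopy. Moreover, $U$-linear chain maps $f$ from $P$ to a complex $Y$ of $U$-modules correspond to $A_\infty$-morphisms
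\[
f_n\colon\bar U^{\otimes n}\longrightarrow\Hom_R(X,Y)^{-n},\qquad n\geq0,\qquad f_0=f\iota .
\]
The complex $P$ is bounded above with finitely generated terms. In case (1), its weights are bounded below, since those of $U$ are nonnegative.

Take $Y=P^\sharp$, and let $f_0$ be $b_0$ followed by a homotopy inverse of $\iota^\sharp$. This map commutes with $U$ up to homotopy, which gives $f_1$. For $n\geq2$, the obstruction to $f_n$ is a cocycle of degree $1-n$ in $\Hom_R(X,P^\sharp)$. That complex is homotopy equivalent to $E$, so the obstruction vanishes. We obtain $f\colon P\to P^\sharp$ with $\iota^\sharp f\iota\simeq b_0$, and we put $b=(f+f^t)/2$.
\end{proof}

Auxiliary fields can be read off from a strict model.

\begin{proposition}\label{prop:strict}
If a strict model exists, then $T$ closes off shell.
\end{proposition}

\begin{proof}
Let $(C,\iota,b)$ be a strict model. For $u\colon X\to C$, put $u^\dagger=b_0^{-1}u^\sharp b$. Then $\iota^\dagger\iota=1+z$, where $z$ is null-homotopic and self-adjoint for $b_0$. The differential of $X$ has entries in $\m$, hence so does $z$. As $z$ preserves $\Delta$, it is nilpotent. Therefore $(1+z)^{-1/2}$ is a polynomial in $z$, and
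\[
j=\iota\,(1+z)^{-1/2}
\]
is a chain map with $j\simeq\iota$ and $j^\dagger j=1$.

This gives an orthogonal decomposition $C=jX\oplus C'$ of complexes of $R$-modules, where $C'=\ker j^\dagger$. The complex $C'$ is acyclic and self-dual. Its terms are graded projective, hence free, so it is split exact. Write $C'^{-1}=Z\oplus A$, where $Z$ is the module of cycles. By exactness and self-duality, the form $b\,\dd$ on $C'^{-1}$ vanishes on $Z$ and induces an isomorphism $D_A\colon A\to A^\vee$.

So the $U$-module $C^{-1}=\Phi\oplus A\oplus Z$ carries the $U$-linear symmetric form
\[
b\,\dd=D\oplus D_A\oplus0 .
\]
Let $Q'_a$ be the block of $Q_a$ on $\Phi\oplus A$. The operators $Q_a$ and $Q_a'$ induce the same map on the quotient $M\oplus A$ by the kernel of the form. Hence $Q'$ is a strict action on $(\Phi\oplus A,D\oplus D_A)$.

Finally, $j^\dagger Q_aj\simeq\hat Q_a$. In degree $-1$, this says that the block $\Phi\to\Phi$ of $Q'_a$ differs from the given transformation by an operator $\lambda+\mu D$, where $\lambda$ factors through $\Lambda_1\to\Phi$. The two actions are thus equivalent.
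\end{proof}

\begin{lemma}\label{lem:lagrangian}
Let $(P,\iota,b)$ be a model, and let $L\subset P$ be a subcomplex spanned in each degree by part of a $U$-basis. Put $Y=P/L$, so that $Y^\sharp\subset P^\sharp$. If $b$ restricts to a quasi-isomorphism $L\to Y^\sharp$, then a strict model exists.
\end{lemma}

\begin{proof}
Split $P=L\oplus Y$ as graded $U$-modules. In this splitting, define $b'$ by
\[
b=\begin{pmatrix}0&b_{12}\\ b_{21}&b_{22}\end{pmatrix},\qquad
b'=\begin{pmatrix}0&0\\ b_{21}&\tfrac12b_{22}\end{pmatrix}.
\]
Then $b=b'+b'^t$, and $b'$ takes values in $Y^\sharp$.

Put $\theta=\dd^\sharp b'-b'\dd$. Since $b$ is a chain map, \eqref{eq:transpose} gives $\theta^t=\theta$. As $\theta$ takes values in $Y^\sharp$, its symmetry forces it to vanish on $L$. It is thus a symmetric map $Y\to Y^\sharp$ of degree $1$, and $\dd^\sharp\theta+\theta\dd=0$. Define
\[
C=Y\oplus Y^\sharp,\qquad \dd_C(y,\xi)=(\dd y,\ \dd^\sharp\xi-\theta y),\qquad b_C(y,\xi)=(\xi,\varpi y).
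\]
Then $\dd_C^2=0$. The symmetric isomorphism $b_C\colon C\to C^\sharp$ is a chain map because $\theta^t=\theta$.

Let $f\colon P\to C$ send $u$ to $(u\bmod L,\ b'u)$. It is a $U$-linear chain map by the definition of $\theta$, and $f^\sharp b_Cf=b'+b'^t=b$. It restricts to the quasi-isomorphism $L\to Y^\sharp$ and induces the identity on the quotients $Y$. So it is a quasi-isomorphism, and $(C,f\iota,b_C)$ is a strict model.
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[Proof of item \textup{(1)} of Theorem \ref{thm:existence}]
Write $Q_0$ for $Q_{q_0}$. By \eqref{eq:weights}, $U$ has nonnegative weights. Its part $U_0$ of weight zero is generated by $\partial_+$ and $S_+$. Since $Q_0^2$ is a nonzero multiple of $\partial_-$, the monomial basis of $U$ shows that multiplication gives an isomorphism
\begin{equation}\label{eq:pbw}
B\otimes_\RR U_0\xrightarrow{\ \sim\ }U,\qquad B=\RR[Q_0,\partial_\perp].
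\end{equation}
Here $B$ is an ordinary polynomial ring on generators of weight $1$.

For a complex $K$ of free $U$-modules, let $F_iK$ be the subcomplex generated by the elements of weight at most $i$. It is spanned by the basis elements of weight at most $i$, and every morphism preserves it. We have
\[
F_iK/F_{i-1}K=U\otimes_{U_0}K_{(i)},
\]
where $K_{(i)}$ is the part of weight $i$ of $K/F_{i-1}K$. By \eqref{eq:pbw}, $U$ is a free right $U_0$-module. So this quotient is acyclic whenever $K_{(i)}$ is.

\smallskip\noindent\emph{Step 1: there is a model whose basis elements have only finitely many weights.}
Take $P$ from Proposition \ref{prop:lift}. By \eqref{eq:pbw}, it is a bounded above complex of free $B$-modules, and
\[
\bigoplus_iP_{(i)}=P/B_{>0}P=\RR\otimes_BP .
\]
The cohomology of this complex is the Koszul cohomology of $(Q_0,\partial_\perp)$ with coefficients in $P$. Now $H(P)=H(X)$ is finitely generated over the polynomial ring $B[\partial_+]$, which contains $R$. So the Koszul cohomology is finitely generated over $B[\partial_+]$, and it is killed by $B_{>0}$. It is therefore finitely generated over $\RR[\partial_+]$. Since $w(\partial_+)=0$, it has only finitely many weights.

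Hence $P_{(i)}$ is acyclic for all $i$ greater than some $i_1$. Each weight of $P/F_{i_1}P$ involves only finitely many steps of the filtration, so $P/F_{i_1}P$ is acyclic. We replace $P$ by $F_{i_1}P$.

\smallskip\noindent\emph{Step 2: $b$ induces a quasi-isomorphism $F_iP\to F_i(P^\sharp)$ for every $i$.}
Let $K$ be the cone of $b$. It is an acyclic complex of free $U$-modules whose basis elements have finitely many weights. So $F_iK=0$ for $i$ very negative. Suppose that $F_{i-1}K$ is acyclic. Then $K/F_{i-1}K$ is acyclic, and so is its part $K_{(i)}$ of weight $i$. Therefore $F_iK/F_{i-1}K$ and $F_iK$ are acyclic. The claim follows by induction.

\smallskip\noindent\emph{Step 3: the parity.}
The product of a basis of $T$ has weight $1$ in $U$. By Lemma \ref{lem:frobenius}, the dual of a free $U$-module with generator of weight $i$ has a generator of weight $-1-i$. All weights are integers, and $-1-i\leq-1$ exactly when $i\geq0$. Putting $L=F_{-1}P$, we get
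\[
F_{-1}(P^\sharp)=(P/L)^\sharp .
\]
By Step 2, $b$ restricts to a quasi-isomorphism $L\to(P/L)^\sharp$. Lemma \ref{lem:lagrangian} and Proposition \ref{prop:strict} finish the proof.
\end{proof}

\begin{proof}[Proof of item \textup{(2)} of Theorem \ref{thm:existence}]
The algebra $U$ is Noetherian and connected for the grading $\Delta$. It is the enveloping algebra of the Lie superalgebra spanned by $T$ and the translations. The Chevalley--Eilenberg complex identifies $\operatorname{Ext}_U(\RR,\RR)$ with the Koszul homology of the $d$ quadrics $\gamma^\mu(q,q)$ in $\operatorname{Sym}(T^*)$. These quadrics have no common complex zero other than $0$, so this homology is finite dimensional. Hence $U$ has finite graded global dimension.

The complex of Proposition \ref{prop:lift} is therefore quasi-isomorphic to a bounded minimal complex $P$ of free $U$-modules, which is again a model. Minimality means that $P$ has no direct summand of the form $U\xrightarrow{\sim}U$, up to shifts. By Lemma \ref{lem:frobenius}, $P^\sharp$ is then minimal as well. A quasi-isomorphism of bounded minimal complexes is an isomorphism. So the model is strict, and Proposition \ref{prop:strict} applies.
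\end{proof}

\section{Obstructions to closing off shell}\label{sec:obs}

\subsection{An obstruction from the signature}

In \cite{Louis}, the obstruction to strictness is found by evaluating at a fixed point. Here we evaluate the auxiliary fields at zero momentum, where their fermionic kinetic term becomes a constant skew-symmetric matrix.

Let $\delta(n)$ be the dimension of an irreducible real module over the Clifford algebra with $n-1$ anticommuting generators of square $-1$. Its values are recalled in Appendix \ref{app}.

\begin{theorem}\label{thm:signature}
Let $(\Phi,D)$ be a free theory with a weak action, and assume that $D_F$ is homogeneous of order $1$. If a subspace of dimension $n\geq1$ closes off shell, then $\delta(n)$ divides $\sigma$.
\end{theorem}

\begin{proof}
Let $D'=D\oplus D_A$, with strict action $Q'$. We write $u^*$ for the formal adjoint of a matrix of differential operators. For real $p$, the matrix $h(p)=-iD'_F(ip)$ is Hermitian.

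The auxiliary block of $h(p)$ is invertible for every $p$, so its signature does not depend on $p$. At $p=0$, this block is $-i$ times a real skew-symmetric matrix, so its signature is zero. Thus, for $p=(1,0,\dots,0)$, the matrix $h=h(p)$ has signature $\pm\sigma$.

Choose a basis of the subspace that is orthonormal for $\gamma(p)$, and substitute $\partial=tp$. Invariance and strictness become
\[
D'Q'_a=\pi\,Q_a'^{*}D',\qquad D'\,(Q'_aQ'_b+Q'_bQ'_a-2t\,\delta_{ab})=0 .
\]
Put $J_a=t^{-1}Q'_aQ'_n$ for $a<n$. These operators preserve the fermions and the kernel of $D'$. Modulo this kernel, they anticommute and have square $-1$. The two identities also give $D'J_a=-J_a^*D'$.

Let $\rho$ be the rank of $D'_F$ over $\RR(t)$. The fermions modulo the kernel form a Clifford module of dimension $\rho$ over $\RR(t)$. So $\delta(n)$ divides $\rho$, by Appendix \ref{app}.

Now set $t=i$. The rank of $h$ is also $\rho$, because $D_F$ is homogeneous and $D_A$ is invertible. On the quotient $V$ by the kernel of $h$, the $J_a$ generate a finite group of isometries of $h$. Choose an invariant positive inner product on $V$. Then the positive and negative spectral subspaces $V_\pm$ of $h$ are complex Clifford modules, so $\delta(n)$ divides $2\dim V_-$. Hence $\delta(n)$ divides
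\[
\rho-2\dim V_-=\pm\sigma .\qedhere
\]
\end{proof}

\begin{remark}
Linearized supergravity has $320$ fermionic components modulo gauge transformations, and $\delta(17)=256$ divides $\rho$. Closing seventeen supercharges therefore needs at least $192$ auxiliary fermions. Auxiliary bosons alone, as in \cite{Ber}, cannot be enough.
\end{remark}

\subsection{An obstruction from square-zero supercharges}

In this subsection the theory is that of Example \ref{ex:ym} or Example \ref{ex:sugra}, and $\nu=k/4+1$. We extend scalars to $\CC$. Let $\Box\in R$ be the wave operator. We use three standard facts.
\begin{enumerate}
\item[(a)] The form $\gamma(p)$ is nondegenerate if $p^2\neq0$. It has rank $k/2$ if $p\neq0$ is null.
\item[(b)] Away from $\m$, the module $N$ is locally free of rank $2^{k/4}$ over $R/(\Box)$. This is the light-cone reduction to $8+8$, respectively $128+128$, transverse components.
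\item[(c)] The cone $\{q\in S_\CC:\gamma(q,q)=0\}$ is irreducible of codimension $\nu$. On a dense open subset of it, $\dim\gamma(q,S_\CC)=\nu$; see \cite{ESW}.
\end{enumerate}

\begin{theorem}\label{thm:parity}
Suppose that $T_\CC$ contains an element $q$ such that $\gamma(q,q)=0$ and such that $\gamma(q,T_\CC)=\gamma(q,S_\CC)$ has dimension $\nu$. Then $T$ does not close off shell.
\end{theorem}

\begin{proof}
Let $I$ be the prime ideal generated by the linear forms $\gamma(q,T_\CC)$. Since $\nu<d$, we have $I\ne\m$. The localization $O=R_I$ is a regular local ring of dimension $\nu$. Let $\kappa$ be its residue field. On the zero set of $I$, the vector $q$ lies in the radical of $\gamma(p)$, so $\Box\in I$ by (a). The light cone is smooth away from the origin, so $O/(\Box)$ is regular of dimension $\nu-1$.

Let $Y$ be a finitely generated module over $U_T\otimes_RO$. The operator $Q_q$ has square zero on $Y$. The relation $Q_qQ_a+Q_aQ_q=2\gamma(q,a)$ shows that $I$ kills its cohomology. Put
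\[
\ell(Y)=\dim_\kappa H(Y,Q_q).
\]
If $x\in IO$ is not a zero divisor on $Y$, the long exact sequence gives
\begin{equation}\label{eq:double}
\ell(Y/xY)=2\,\ell(Y).
\end{equation}

We first compute $\ell(N_I)$. By (b), the fibre $N\otimes\kappa$ has dimension $2^{k/4}$. It is a module over the Clifford algebra of $S$ at the generic point of the zero set of $I$. By (a), that algebra contains the Clifford algebra of a nondegenerate form of rank $k/2$, whose nonzero modules have dimension at least $2^{k/4}$. So the fibre is a simple module. The radical of the form generates a nilpotent ideal, which acts by zero on a simple module. In particular, $Q_q$ acts by zero, and $\ell(N\otimes\kappa)=2^{k/4}$. Applying \eqref{eq:double} along a regular system of parameters of $O/(\Box)$ gives
\[
\ell(N_I)=2^{k/4-(\nu-1)}=1 .
\]

Suppose now that $T$ closes off shell. Then $M'=M\oplus A$ is a $U_T$-module, and we have an exact sequence of $U_T$-modules
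\[
0\longrightarrow M'\xrightarrow{\ D\oplus D_A\ }M'^{\vee}\longrightarrow N\longrightarrow0 .
\]
The first two modules become free over $O$. Their fibres are dual vector spaces, up to the automorphism $\partial\mapsto-\partial$ of $\kappa$. The operator $Q_q$ on the second fibre is the transpose of $Q_q\pi$ on the first. So the fibres have cohomology of equal dimension. By \eqref{eq:double}, $\ell(M'_I)=\ell((M'^\vee)_I)$.

The three cohomology spaces form an exact triangle, so the sum of their dimensions is even. This sum is $2\ell(M'_I)+1$, a contradiction.
\end{proof}

\subsection{The maximal theories}

\begin{proof}[Proof of Theorem \ref{thm:numbers}]
(1) Item (1) of Theorem \ref{thm:existence} gives subspaces of dimensions $9$ and $17$ that close off shell. If a subspace closes off shell, so do its subspaces. It is thus enough to exclude dimensions $10$ and $18$. This follows from Theorem \ref{thm:signature}, since $\delta(10)=32$ does not divide $16$ and $\delta(18)=512$ does not divide $256$.

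Setting spatial derivatives to zero preserves the identities in Definition \ref{def:close}, the invertibility of $D_A$, and the number $\sigma$. So both bounds hold for the dimensional reductions.

(2) Let $n\leq\nu$. By (c), a general $n$-dimensional subspace of $S_\CC$ meets the square-zero cone only at the origin. Item (2) of Theorem \ref{thm:existence} applies to it.

Let $n>\nu$. At a point $q$ of the open subset in (c), the cone is smooth, with tangent space $\ker\gamma(q,\cdot)$. By Bertini's theorem, a general $n$-dimensional subspace $T_\CC$ meets this open subset, and does so transversally. Transversality at $q$ means that $\gamma(q,T_\CC)=\gamma(q,S_\CC)$, so Theorem \ref{thm:parity} applies.

In both cases, the real subspaces are Zariski dense in the complex Grassmannian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:interacting}]
Keep the quadratic terms of the action and the linear terms of the transformations. The linear term of a gauge transformation whose parameter vanishes at the vacuum lies in the kernel of the quadratic action. So we obtain a strict action on the linearized theory with finitely many auxiliary fields. Item (2) now follows from Theorem \ref{thm:numbers}.

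In item (1), the linearized theory is the vector multiplet tensored with the Lie algebra $\mathfrak g$ of $G$, and all data are $G$-equivariant. Apply the functor $(\mathfrak g\otimes-)^G$, using the Killing form to identify $\mathfrak g$ with its dual. Since $(\mathfrak g\otimes\mathfrak g)^G=\RR$, the result is a strict action on a single vector multiplet with finitely many auxiliary fields. So at most nine supercharges close. Berkovits's formulation \cite{Ber,BBBM} attains nine in the interacting theory.
\end{proof}

Our construction does not treat interactions, which leaves one case undecided.

\medskip
\noindent\textbf{Question}: Can the strict action of $S_+\oplus\RR q_0$ on linearized supergravity be chosen so that it extends to the interacting theory? By Corollary \ref{cor:interacting}, such a formulation would be optimal.

\appendix
\section{Clifford algebras}\label{app}

Fix a basis of $T$, with $n=\dim T$. The algebra $U_T$ is free over $R$ on the ordered monomials $Q_I$, for $I\subset\{1,\dots,n\}$.

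\begin{lemma}\label{lem:frobenius}
The $U_T$-module $U_T^\vee$ is free of rank one. It is generated by the functional $f$ that equals $1$ on $Q_1\cdots Q_n$ and $0$ on the other monomials. In each grading, the degree of $f$ is the opposite of that of $Q_1\cdots Q_n$.
\end{lemma}

\begin{proof}
Up to sign, $(Q_If)(Q_J)$ is the value of $f$ on a product of the generators indexed by $I$ and $J$. It vanishes if $|I|+|J|<n$. If $|I|+|J|=n$, it is $\pm1$ when $J$ is the complement of $I$, and $0$ otherwise. After reordering, the matrix of these values is triangular with diagonal entries $\pm1$. So the $Q_If$ form an $R$-basis of $U_T^\vee$.
\end{proof}

We also use the classification of real Clifford algebras \cite{ABS}. The algebra with $n-1$ anticommuting generators of square $-1$ is a matrix algebra over $\RR$, $\CC$ or $\mathbb H$, or the sum of two equal such algebras. Its irreducible real modules have dimension
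\[
\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8,\qquad \delta(n+8)=16\,\delta(n).
\]
The algebras $\RR$, $\CC$ and $\mathbb H$ remain division algebras after tensoring with $\RR(t)$. So the dimension of any Clifford module over $\RR(t)$ is a multiple of $\delta(n)$. A complex module of dimension $m$ is a real module of dimension $2m$, so $\delta(n)$ divides $2m$.

\end{document}
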